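\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\Af}{{\mathscr A}}
\newcommand{\Cf}{{\mathscr C}}
\newcommand{\Rf}{{\mathscr R}}
\newcommand{\HH}{{\mathscr H}}
\newcommand{\KK}{{\mathscr K}}
\newcommand{\OO}{{\mathscr O}}
\newcommand{\Ag}{{\mathfrak A}}
\newcommand{\Cg}{{\mathfrak C}}
\newcommand{\Ec}{{\mathcal E}}
\newcommand{\Mc}{{\mathcal M}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\Mb}{{\boldsymbol M}}
\newcommand{\Nb}{{\boldsymbol N}}
\newcommand{\Sb}{{\boldsymbol S}}
\newcommand{\gb}{{\boldsymbol g}}
\newcommand{\hb}{{\boldsymbol h}}
\newcommand{\Loc}{{\sf Loc}}
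\newcommand{\rce}{{\rm rce}}
\newcommand{\kin}{{\rm kin}}
\newcommand{\id}{{\rm id}}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\supp}{{\rm supp}\,}
\newcommand{\inte}{{\rm int}\,}
\newcommand{\vt}{\mathbin{\bar\otimes}}
\newcommand{\Proof}{{\noindent\em Proof: }}

\begin{document}

\begin{center}
{\Large\bf Dynamical locality, Haag duality and internal symmetry}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.}
A locally covariant theory is dynamically local if the observables of a region are exactly those that are insensitive to changes of the metric at spacelike separation. This property has so far been decided one model at a time. We give a model-independent criterion, in dimension $n\ge 3$, for theories of local von Neumann algebras with the split property and a locally implemented relative Cauchy evolution. Such a theory is dynamically local if and only if it obeys Haag duality for finite unions of diamonds, its stress-energy tensor has a vacuum sector on the sphere, and no nontrivial internal symmetry leaves that tensor invariant. The second condition holds whenever the stress-energy tensor has a de Sitter vacuum. The criterion rests on a reconstruction theorem. Under the first two conditions the internal symmetries, spontaneously broken ones included, form a locally compact group $G$, and the stress-energy tensor generates precisely the $G$-invariant local observables. Earlier results of this kind concern compact groups of unbroken symmetries.}

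\section{Introduction}

A locally covariant quantum field theory, in the sense of Brunetti, Fredenhagen and Verch~\cite{BFV}, is a functor from globally hyperbolic spacetimes to algebras. Such a functor need not describe the same physics in all spacetimes, and Fewster and Verch~\cite{FV1} proposed {\em dynamical locality} as a remedy. The condition compares two descriptions of the observables of a region. One treats the region as a spacetime in its own right. The other selects the observables that do not respond when the metric is changed in the causal complement. If one dynamically local theory is embedded in another and they coincide in one spacetime, then they coincide in all. Under mild further assumptions, such theories also admit no covariantly preferred state.

Which theories satisfy the condition? In~\cite{FV2} it was established for the massive scalar field and shown to fail for the massless one, because of the symmetry $\phi\mapsto\phi+{\rm const}$. A further failure was found for the massless current on disconnected regions, and the authors asked whether there is a general connection with topological charges. Later work dealt with nonminimal coupling and Wick polynomials~\cite{Ferguson}, external sources~\cite{FS} and the Maxwell field~\cite{FL}. In each case the answer came from an explicit computation in a free field algebra.

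Here we answer the question without reference to a Lagrangian or a field equation, for theories of local von Neumann algebras in dimension $n\ge3$. Suppose that the stress-energy tensor has a de Sitter vacuum. Then, under standard assumptions, there are exactly two obstructions to dynamical locality. One is a failure of Haag duality for unions of diamonds, which is how superselection charges appear in the local algebras. The other is an internal symmetry. Theorem~\ref{thm:main} gives the precise statement, in a form that does not presuppose a vacuum.

The difficult direction is to produce a symmetry from a failure of dynamical locality. This is a version of Doplicher's problem~\cite{Doplicher} of whether the stress-energy tensor generates the observables. Carpi and Conti~\cite{CC1,CC2} solved that problem in Minkowski space for nets without superselection sectors: the {\em dual} of the net generated by the canonical local implementers of translations is the fixed-point net of the compact group of {\em unbroken} symmetries. Passing to the dual net erases the information carried by broken symmetries~\cite{BDLR}, so their theorem does not see the shift symmetry of~\cite{FV2}. Our Theorem~\ref{thm:reconstruction} concerns the net itself and includes broken symmetries. The group it produces is locally compact and in general not compact, so it cannot be obtained from Doplicher--Roberts duality~\cite{DR}.

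The construction is direct. We map each local observable to one that is generated by the stress-energy tensor, at the price of a second leg in an auxiliary ball. Observables in disjoint regions have commuting second legs. Metric perturbations can carry any ball into any other, so all second legs commute. Diagonalising them yields the symmetries.

Section~\ref{sect:framework} sets out the assumptions, and Section~\ref{sect:stress} introduces the net generated by the stress-energy tensor. The symmetry group is reconstructed in Section~\ref{sect:group}, and the criterion is proved in Section~\ref{sect:dynloc}. Scalar fields are discussed in Section~\ref{sect:scalar} and related work in Section~\ref{sect:conclusion}. An appendix contains the one deformation argument that we need.

\section{Locally covariant theories of von Neumann algebras}\label{sect:framework}

\paragraph{Geometry}
We use the notation of~\cite{FV1,FV2}. Thus $\Loc$ is the category of globally hyperbolic spacetimes of dimension $n\ge2$, $\OO(\Mb)$ is the set of open causally convex subsets of $\Mb$ with finitely many components, and $K^\perp=\Mb\setminus J_\Mb(K)$. Cauchy surfaces are smooth and spacelike. Given one, $\Sigma$, we may write $\Mb=\RR\times\Sigma$ with $\Sigma=\{t=0\}$, with Cauchy level sets, and with metric in the normal form $b\,dt^2-\gb_t$~\cite{BS}. The Cauchy development of an open set $U\subset\Sigma$ is denoted $D(U)$.

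A {\em ball} is a smoothly embedded closed $(n-1)$-disc in a Cauchy surface, and an {\em open ball} is the interior of a ball. The set $\KK_b(\Mb;O)$ consists of the finite unions $K\subset O$ of causally disjoint balls whose interiors have relatively compact developments. Each such $K$ lies in a single Cauchy surface $\Sigma$~\cite{BS}, and then $K^\perp=D(\Sigma\setminus K)$.

\paragraph{Relative Cauchy evolution}
Let $\Af$ be a functor from $\Loc$ to unital $C^*$-algebras, with injective morphisms and the timeslice property. The image of $\Af(\Mb|_O)$ in $\Af(\Mb)$ is written $\Af^\kin(\Mb;O)$. Let $H(\Mb;O)$ be the set of metric perturbations $\hb$ with compact support in $O$ for which the perturbed spacetime $\Mb[\hb]$ is globally hyperbolic. Identifying the two spacetimes to the future or to the past of $\supp\hb$ gives isomorphisms $\tau^\pm[\hb]:\Af(\Mb)\to\Af(\Mb[\hb])$, and
\[
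\rce_\Mb[\hb]=\tau^-[\hb]^{-1}\circ\tau^+[\hb].
\]
Perturbations can be pushed forward along morphisms, and the morphisms then intertwine the relative Cauchy evolutions. Also, $\rce_\Mb[\hb]$ is trivial on the algebras of regions in $(\supp\hb)^\perp$. See~\cite[\S3]{FV1} for these facts.

\paragraph{Assumptions}
Each $\Af(\Mb)$ is taken to act on a separable Hilbert space, and we put $\Rf_\Mb(O)=\Af^\kin(\Mb;O)''$. For open $U\subset\Sigma$ we abbreviate $\Rf_\Mb(D(U))$ to $\Rf_\Mb(U)$; if $U$ has infinitely many components, this means the algebra that they generate. We also fix a de Sitter spacetime $\Sb$, of any radius. The following are assumed throughout.
\begin{itemize}
\item[($\Af1$)] For relatively compact $O\in\OO(\Mb)$ the algebras $\Rf_\Mb(O)$ lie in $\Af(\Mb)$, their union is norm dense, and every $\Af(\psi)$ is normal on them.
\item[($\Af2$)] $\Af$ obeys the timeslice property, Einstein causality and additivity. The last means that $\Rf_\Mb(O)\subset\bigvee_i\Rf_\Mb(O_i)$ whenever $O\subset\bigcup_iO_i$.
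\item[($\Af3$)] If $U$ is a relatively compact open subset of a Cauchy surface and $\hb\in H(\Mb;D(U))$, then $\rce_\Mb[\hb]=\Ad u_\hb$ for a unitary $u_\hb\in\Rf_\Mb(U)$.
\item[($\Af4$)] $\Af(\Sb)=B(\HH)$, and the split property holds on the equatorial sphere of $\Sb$: if $U,V$ are open balls with $\overline U\subset V$, there is a type I factor between $\Rf_\Sb(U)$ and $\Rf_\Sb(V)$.
\end{itemize}
Assumption ($\Af1$) describes the completion of a theory in a locally quasi-equivalent family of representations. Assumption ($\Af3$) expresses the existence of a local stress-energy tensor, since that tensor generates the relative Cauchy evolution~\cite{BFV}. By ($\Af1$) and ($\Af2$), $\Rf_\Mb(U)\subset\Af(\Mb)$ for relatively compact $U\subset\Sigma$, the assignment $U\mapsto\Rf_\Mb(U)$ is additive, and disjoint open sets have commuting algebras.

\paragraph{Dynamical locality and duality}
For compact $K\subset\Mb$ set
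\begin{align*}
\Af^\bullet(\Mb;K)&=\{A\in\Af(\Mb):\rce_\Mb[\hb]A=A\text{ for all }\hb\in H(\Mb;K^\perp)\},\\
\Af^d(\Mb;K)&=\{A\in\Af(\Mb):[A,\Af^\kin(\Mb;O')]=0\text{ for all }O'\subset K^\perp\}.
\end{align*}

\begin{Def}\label{def:dl}
The theory is {\em dynamically local} if $\Af^\bullet(\Mb;K)\subset\Af^\kin(\Mb;O)$ for all $\Mb$, all $O\in\OO(\Mb)$ and all $K\in\KK_b(\Mb;O)$. It is {\em Haag dual} if the same holds with $\Af^d$ in place of $\Af^\bullet$.
\end{Def}

In~\cite{FV1}, dynamical locality requires $\Af^\kin(\Mb;O)$ to be generated by the algebras $\Af^\bullet(\Mb;K)$, $K\in\KK_b(\Mb;O)$. For a completed theory, generation includes taking weak closures within relatively compact subregions of $O$. By additivity the generated algebra then always contains $\Af^\kin(\Mb;O)$, so the two definitions agree.

\section{The net generated by the stress-energy tensor}\label{sect:stress}

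\paragraph{Transport of local algebras}
Our geometrical input is a refinement of the deformation method of~\cite{FNW}; compare~\cite{FewsterSplit} for part (a) below. We write $U^\epsilon$ for the $\epsilon$-neighbourhood of $U\subset\Sigma$ in an auxiliary complete Riemannian metric.

\begin{Lem}\label{lem:transport}
Let $\Sigma$ and $\Sigma'$ be Cauchy surfaces of $\Mb$ and $\Nb$, and let $\chi:V\to\Sigma'$ be an orientation-preserving embedding of an open set $V\subset\Sigma$. Let $V_0$ be open with compact closure in $V$, and let $\epsilon>0$. There is a normal injective $*$-homomorphism $\theta:\Rf_\Nb(\chi V_0)\to\Af(\Mb)$ such that the following hold for every open $U$ with $U^\epsilon\subset V_0$.
\begin{itemize}
\item[(a)] $\theta(\Rf_\Nb(\chi U))\subset\Rf_\Mb(U^\epsilon)$ and $\Rf_\Mb(U)\subset\theta(\Rf_\Nb(\chi U^\epsilon))$.
\item[(b)] Suppose $u\in\Rf_\Nb(\chi U)$ implements $\rce_\Nb[\hb']$, where $\hb'\in H(\Nb;D(\chi U))$. Then $\theta(u)$ commutes with every $A\in\Af(\Mb)$ that is fixed by $\rce_\Mb[\hb]$ for all $\hb\in H(\Mb;D(U^\epsilon))$.
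\end{itemize}
If $\Mb=\Nb$, $V_0=\Sigma=\Sigma'$ is compact, and $\chi$ is the endpoint of an isotopy with compact support in an open set $U_0$, then one may also arrange that $\theta=\rce_\Mb[\hb]$ for some $\hb\in H(\Mb;D(U_0))$.
\end{Lem}
The proof is given in Appendix~\ref{appx:transport}.

\paragraph{Moves}
For the rest of this section and the next we work in $\Sb$. We write $\Sigma$ for its equatorial sphere and $\Rf$ for $\Rf_\Sb$. By the disc theorem~\cite[Ch.~8]{Hirsch}, any two balls in a connected open subset of $\Sigma$ are related by an isotopy with compact support in that subset. In particular, the complement of a ball is an open ball. For closed $K\subset\Sigma$ put $\Rf(K)=\bigcap_{U\supset K}\Rf(U)$, with $U$ open. The split property gives
\begin{equation}\label{eq:split}
\Rf(K_1\cup K_2)=\Rf(K_1)\vee\Rf(K_2)\cong\Rf(K_1)\vt\Rf(K_2)
\end{equation}
for disjoint balls $K_1,K_2$. Here we use that intersections of von Neumann tensor products may be taken factorwise; see~\cite{Takesaki} for this and the other operator-algebraic facts used below.

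For open $O\subset\Sb$, let $\Cf(O)$ be the von Neumann algebra generated by the unitaries implementing $\rce_\Sb[\hb]$, $\hb\in H(\Sb;O)$. These are unique up to phases. For open balls $U$ we write $\Cf(U)=\Cf(D(U))$, so that $\Cf(U)\subset\Rf(U)$ by ($\Af3$). We call $\Cf$ the {\em stress-energy net}.

\begin{Lem}\label{lem:moves}
Let $f$ be the endpoint of an isotopy of $\Sigma$ with compact support in an open set $U$. Let finitely many balls $K_j$ be given, with open balls $V_j\supset f(K_j)$ and $V_j'\supset K_j$. There is a unitary $u$ such that
\[
u\Rf(K_j)u^*\subset\Rf(V_j),\qquad u^*\Rf(f(K_j))u\subset\Rf(V_j'),\qquad u\,\Cf(\inte K_j)u^*\subset\Cf(V_j).
\]
It is a finite product of elements of algebras $\Cf(U_i)$, where the $U_i$ are open balls with closures in $U$. These may be chosen subordinate to any given open cover of $U$.
\end{Lem}
\Proof Suppose first that the isotopy is supported in a single $U_i$. Apply Lemma~\ref{lem:transport} with $\chi=f^{-1}$ and small $\epsilon$, obtaining $\theta=\Ad u$ with $u\in\Cf(U_i)$. Part (a) gives the first two inclusions. By (b), $\theta(\Cf(\inte K_j))$ commutes with $\Cf(V_j)'$, which gives the third. In general, the fragmentation lemma~\cite[Ch.~2]{Banyaga} writes $f$ as a finite product of diffeomorphisms of this special kind. Apply the special case to each factor, using a nested sequence of slightly larger balls. $\square$

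\medskip
We call $u$ a {\em move in $U$}. It belongs to $\Rf(U)$.

If $\Rf(U)=\CC1$ for one nonempty open $U$, then moves and additivity give $\HH=\CC$. The results of Section~\ref{sect:group} are trivial in that case. Otherwise every $\Rf(U)$ with $U\neq\emptyset$ is properly infinite. Indeed, it contains a type I factor which itself contains infinitely many commuting nontrivial factors, attached to disjoint balls.

\paragraph{Symmetries}
\begin{Def}
An {\em internal symmetry} is an automorphism $\sigma$ of $B(\HH)$ that maps $\Rf(U)$ onto itself for every open $U\subset\Sigma$ and fixes $\Cf(U)$ pointwise for every open ball $U$. The internal symmetries form a group $G$.
\end{Def}
No state is required to be invariant. With the topology of pointwise norm convergence on the predual, $G$ is a closed subgroup of the automorphism group of $B(\HH)$, and so is a Polish group. The next result shows that the choice of $\Sigma$ does not affect the localisation property.

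\begin{Lem}\label{lem:isometries}
Each $\sigma\in G$ commutes with $\Af(\Lambda)$ for all $\Lambda\in SO_0(1,n)$, and preserves $\Rf(O)$ for all $O\in\OO(\Sb)$.
\end{Lem}
\Proof Let $K$ be a small ball and $\Lambda=\exp\xi$, with $\xi$ a small Killing field. Take a smooth function $\eta(t)$ equal to $0$ for $t\le-2\delta$ and to $1$ for $t\ge-\delta$. Put $\Phi(p)=\exp(\eta(t(p))\xi)p$ and $\hb=\Phi^*\gb-\gb$. The isometry $\Phi:\Sb[\hb]\to\Sb$ is the identity in the past and $\Lambda$ in the future, so $\rce[\hb]=\Af(\Lambda)$.

Let $\kappa$ be a function on $\Sigma$, equal to $1$ near $K$ and supported in an open ball $U$. If $\delta$ and then $\xi$ are small enough, $\kappa\hb\in H(\Sb;D(U))$, and $\rce[\kappa\hb]$ agrees with $\rce[\hb]$ on $\Rf(K)$. As $\sigma$ fixes $u_{\kappa\hb}$, it commutes with $\Af(\Lambda)$ on $\Rf(K)$. Additivity and connectedness of the group give the first claim. The second follows because the sets $\Lambda D(U)$ form a base for the topology of $\Sb$. $\square$

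\paragraph{Vacuum sectors}
Let $\Cg\subset B(\HH)$ be the $*$-algebra generated by the $\Cf(U)$, for all open balls $U$.

\begin{Def}
A {\em vacuum sector} of the stress-energy net is a representation $\pi$ of $\Cg$ on a separable Hilbert space that is faithful and normal on each $\Cf(U)$ and satisfies
\begin{equation}\label{eq:vacuum}
\pi(\Cf(U))'\subset\pi(\Cf(V))\qquad\text{whenever the open balls $U,V$ cover $\Sigma$.}
\end{equation}
\end{Def}

The name is explained by the next result. Let $\Sigma_\pm$ be opposite open hemispheres. The {\em wedges} of $\Sb$ are the images of $W=D(\Sigma_+)$ under $SO_0(1,n)$. Any wedge is spacelike to an open part of $\Sigma$, because the opposite wedge meets $\Sigma$. Its stress-energy algebra is therefore contained in some $\Cf(U)$.

\begin{Prop}\label{prop:dS}
Suppose the stress-energy net has a de Sitter vacuum, in the following sense. There is a representation $\pi$ of $\Cg$ on a separable Hilbert space, normal on each $\Cf(U)$, in which the isometries of the wedge algebras are implemented by a continuous unitary representation of $SO_0(1,n)$. There is an invariant unit vector $\Omega$ that induces on $\Cf(W)$ a faithful KMS state for the boosts preserving $W$. Then there is a vacuum sector.
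\end{Prop}
\Proof Let $e$ project onto the closure of $\pi(\Cf(W))\Omega$. The algebra $\Cf(W)$ is generated by the $\Cf(O)$ with $O$ relatively compact in $W$. Apply to these regions the Reeh--Schlieder argument of~\cite[Lem.~3.2]{BB}, which uses only covariance and the KMS condition. It shows that $e$ is invariant under $SO_0(1,n)$. Hence $e$ is the cyclic projection of every wedge algebra, and commutes with all of them.

Moves may be chosen as products of elements of wedge algebras, and each $\Cf(U)$ can be moved into $\Cf(W)$. Thus $e$ commutes with $\pi(\Cg)$, and the subrepresentation $\pi_0$ on the range of $e$ is faithful on each $\Cf(U)$.

The algebra $\pi_0(\Cf(\Sigma_-))\subset\pi_0(\Cf(\Sigma_+))'$ has $\Omega$ as a cyclic vector and is invariant under the boosts, which form the modular group. By Takesaki's theorem the inclusion is an equality, as in~\cite[Prop.~6.1]{BB}. Now let $U,V$ cover $\Sigma$. An isotopy carries $\overline{\Sigma_+}$ into $U$ and $\overline{\Sigma_-}$ into $V$, so there is a move $u$ with $u\Cf(\Sigma_+)u^*\subset\Cf(U)$ and $u\Cf(\Sigma_-)u^*\subset\Cf(V)$. Conjugating the equality by $\pi_0(u)$ gives~\eqref{eq:vacuum}. $\square$

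\medskip
The hypothesis holds in particular if $\HH$ itself contains a de Sitter vacuum in the sense of~\cite{BB}. It is weaker than this, because it concerns only the stress-energy tensor.

\section{Reconstruction of the symmetry group}\label{sect:group}

In this section $n\ge3$, and we assume that
\begin{equation}\label{eq:complete}
\Rf(\Sigma\setminus K)'=\Rf(K)\qquad\text{if $K$ is a ball or a union of two disjoint balls.}
\end{equation}
The dimension enters through the fact that the complement of two disjoint balls is connected. For an open ball $X$, let $\Ag_X$ be the union of the algebras $\Rf(K)$ over all balls $K\subset X$. It is a $*$-algebra, and it contains the moves in $X$.

\subsection{Endomorphisms that fix the stress-energy net}

\begin{Lem}\label{lem:local}
Let $\beta:\Ag_X\to B(\HH)$ be a $*$-homomorphism that fixes all moves in $X$. If $\beta(\Rf(L_0))\subset\Rf(L_0)$ for one ball $L_0\subset X$, then $\beta(\Rf(L))\subset\Rf(L)$ for every ball $L\subset X$.
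\end{Lem}
\Proof Let $V\subset X$ be an open ball containing $L$, and choose a ball $L'\subset V$ with $L\subset\inte L'$. An isotopy carrying $L'$ onto $L_0$ gives a move $w$ in $X$ with $w\Rf(L)w^*\subset\Rf(L_0)$ and $w^*\Rf(L_0)w\subset\Rf(V)$. Then $\beta(\Rf(L))=w^*\beta(w\Rf(L)w^*)w\subset\Rf(V)$, and $V$ was arbitrary. $\square$

\begin{Prop}\label{prop:endo}
Let $\alpha$ be a unital $*$-endomorphism of $\Ag_X$ that is normal on each $\Rf(K)$, fixes $\Cf(U)$ pointwise whenever $\overline U\subset X$, and maps $\Rf(L_0)$ into itself for some ball $L_0\subset X$. Then $\alpha$ is the restriction of an element of $G$.
\end{Prop}
\Proof By Lemma~\ref{lem:local} and additivity, $\alpha$ maps $\Rf(U)$ into itself for every open $U$ with closure in $X$. It is injective, because each $\Rf(K)$ lies in a type I factor on which $\alpha$ is normal.

{\em Step 1: extension to a cover of $\Sigma$.} Choose disjoint balls $K_1,K_2$ with $\Sigma\setminus X\subset\inte K_1$, and put $X_i=\Sigma\setminus K_i$. Let $\beta_1$ be the restriction of $\alpha$ to $\Rf(X_1)$. Fix an open ball $U_0$ with closure in $X_1\cap X_2$. An isotopy of $\Sigma\setminus\overline{U_0}$ carries $\overline{X_2}$ into $X$. With a corresponding move $u$, define
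\[
\beta_2(a)=u^*\alpha(uau^*)u\qquad(a\in\Rf(X_2)).
\]
This map is normal and injective. It fixes $\Cf(X_2)$, by the third inclusion in Lemma~\ref{lem:moves}. It agrees with $\beta_1$ on $\Rf(U_0)$, which commutes with $u$. By Lemma~\ref{lem:local} it maps the algebra of each open subset of $X_2$ into itself. Any ball in the connected set $X_1\cap X_2$ can be moved into $U_0$ within that set. Hence $\beta_1=\beta_2$ on $\Rf(X_1\cap X_2)$.

{\em Step 2: extension to $B(\HH)$.} This step adapts Roberts's argument that duality for disconnected regions excludes superselection sectors (see~\cite{CDR,KLM}). The algebras $\Rf(X_i)$ and $\beta_i(\Rf(X_i))$ have properly infinite commutants, so $\beta_i=\Ad Z_i$ for unitaries $Z_i$. The operator $x=Z_2^*Z_1$ commutes with $\Rf(X_1\cap X_2)$. By~\eqref{eq:complete} and~\eqref{eq:split} it lies in $\Rf(K_1)\vee\Rf(K_2)$.

Take disjoint balls $K_i^+$ containing $K_i$ in their interiors, and type I factors $F_i$ with $\Rf(K_i)\subset F_i\subset\Rf(\inte K_i^+)$. The open balls $U_i=\Sigma\setminus K_i^+\subset X_i$ cover $\Sigma$. If $e_{pq}$ are matrix units for $F_1$, then $x=\sum_{p,q}y_{pq}e_{pq}$ with $y_{pq}=\sum_le_{lp}xe_{ql}\in F_2$. Put
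\[
T_{pq}=\sum_l\beta_2(e_{lp})Z_1e_{ql}=Z_2y_{pq}.
\]
The first expression shows that $T_{pq}a=\beta_1(a)T_{pq}$ for $a\in\Rf(U_1)$, since $e_{ql}$ and $\beta_2(e_{lp})$ commute with $\Rf(U_1)$. The second shows that $T_{pq}a=\beta_2(a)T_{pq}$ for $a\in\Rf(U_2)$.

Let $\Tc$ be the space of all operators with these two intertwining properties. For $T,T'\in\Tc$ the product $T^*T'$ commutes with $\Rf(U_1)\vee\Rf(U_2)=B(\HH)$, so $\Tc$ is a Hilbert space of multiples of isometries. Their ranges span $\HH$, because $Z_1=\sum_{p,q}T_{pq}e_{pq}$. An orthonormal basis of $\Tc$ therefore defines a normal unital endomorphism $\beta(a)=\sum_jT_jaT_j^*$ of $B(\HH)$ that agrees with $\beta_i$ on $\Rf(U_i)$.

The map $\beta$ fixes the moves subordinate to $\{U_1,U_2\}$. Every $\Cf(U)$ can be carried into $\Cf(U_1)$ by such a move, so $\beta$ fixes $\Cg$ pointwise. By Lemma~\ref{lem:local} and additivity, $\beta(\Rf(U))\subset\Rf(U)$ for all open $U$. Moreover $\beta=\alpha$ on $\Ag_X$, since every ball in $X$ can be moved into $U_1$ within $X$.

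{\em Step 3: surjectivity.} Identify $\HH$ with $\HH\otimes\Tc$ so that $\beta(a)=a\otimes1$. Let $K\subset V$ be a ball in an open ball, and let $F$ be a type I factor between $\Rf(K)$ and $\Rf(V)$, with matrix units $f_{pq}$. Any $x\in\Rf(K)$ commutes with $\beta(\Rf(\Sigma\setminus K))$. By~\eqref{eq:complete} it therefore lies in $F\vt B(\Tc)$. Its matrix entries
\[
m_{pq}=\sum_l\beta(f_{lp})\,x\,\beta(f_{ql})
\]
belong to $\Rf(V)$ and commute with the range of $\beta$, hence with every move. Moving $V$ into an arbitrary ball, we see that $m_{pq}$ belongs to the algebra of every ball. It is thus central, and so is a scalar. Consequently $x$ is in the range of $\beta$. By additivity, $\beta$ is onto.

Taking commutants in $\beta(\Rf(\Sigma\setminus K))\subset\Rf(\Sigma\setminus K)$ now gives $\beta(\Rf(K))=\Rf(K)$ for every ball $K$. Hence $\beta\in G$. $\square$

\subsection{Relativisation}

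Suppose now that there is a vacuum sector $\pi$, acting on $\HH_0$. Fix any ball $B$, and put
\[
X=\Sigma\setminus B,\qquad \Mc=\Rf(B)\vt B(\ell^2).
\]
The identity representation of $\Cf(X)$ and the representation $\pi\otimes1$ on $\HH_0\otimes\ell^2$ are faithful and normal, with properly infinite commutants. So there is a unitary $Z:\HH\to\HH_0\otimes\ell^2$ with
\[
ZcZ^*=\pi(c)\otimes1\qquad(c\in\Cf(X)).
\]

\begin{Lem}\label{lem:gamma}
There is a unital $*$-homomorphism $\gamma:\Ag_X\to B(\HH)\vt B(\ell^2)$, normal on each $\Rf(K)$, with the following properties. Here $K\subset X$ is a ball and $a\in\Rf(K)$.
\begin{itemize}
\item[(a)] $\gamma(a)\in\Cf(\Sigma\setminus L)\vt B(\ell^2)$ for every ball $L\subset X\setminus K$.
\item[(b)] $\gamma(c)=c\otimes1$ if $c\in\Cf(U)$ and $\overline U\subset X$.
\item[(c)] $\gamma(a)\in\Rf(K\cup B)\vt B(\ell^2)\cong\Rf(K)\vt\Mc$.
\end{itemize}
\end{Lem}
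\Proof Given $L$, choose an open ball $U\supset L$ with closure in $X\setminus K$. Then $ZaZ^*$ commutes with $\pi(\Cf(U))\otimes1$. The open balls $U$ and $\Sigma\setminus L$ cover $\Sigma$. By~\eqref{eq:vacuum} and faithfulness, there is a unique $\gamma_L(a)\in\Cf(\Sigma\setminus L)\vt B(\ell^2)$ with
\[
(\pi\otimes\id)(\gamma_L(a))=ZaZ^*.
\]
If $L'\subset L$, uniqueness gives $\gamma_{L'}(a)=\gamma_L(a)$. Since $X\setminus K$ is connected, any two balls in it are linked by a chain of inclusions, and so $\gamma(a):=\gamma_L(a)$ is independent of $L$. It is then also independent of $K$. On each $\Rf(K)$ it is a normal unital $*$-homomorphism, and (a) and (b) hold by construction.

By (a), $\gamma(a)$ commutes with $\Rf(\inte L)\otimes1$ for every ball $L\subset X\setminus K$. By additivity it commutes with $\Rf(\Sigma\setminus(K\cup B))\otimes1$. Now~\eqref{eq:complete} and~\eqref{eq:split} give (c). $\square$

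\medskip
Let $\Ec(K)\subset\Mc$ be the von Neumann algebra generated by the second legs $(\varphi\otimes\id)\gamma(a)$, where $a\in\Rf(K)$ and $\varphi$ is a normal functional on $\Rf(K)$.

\begin{Lem}\label{lem:abelian}
The algebra $\Ec=\Ec(K)$ is independent of the ball $K\subset X$ and is abelian.
\end{Lem}
\Proof Given balls $K_1,K_2\subset X$, take a move $u$ in $X$ with $u\Rf(K_1)u^*\subset\Rf(K_2)$. By Lemma~\ref{lem:gamma}(b), $\gamma(uau^*)=(u\otimes1)\gamma(a)(u^*\otimes1)$. So $a$ and $uau^*$ have the same second legs, and $\Ec(K_1)\subset\Ec(K_2)$. This proves independence.

Now let $K_1,K_2$ be disjoint and $a_i\in\Rf(K_i)$. The operators $\gamma(a_i)\in\Rf(K_i)\vt\Mc$ commute, because the $a_i$ do. Regard both as elements of $\Rf(K_1)\vt\Rf(K_2)\vt\Mc$, and apply $\varphi_1\otimes\varphi_2\otimes\id$ to their commutator. The result is
\[
\big[(\varphi_1\otimes\id)\gamma(a_1),\,(\varphi_2\otimes\id)\gamma(a_2)\big]=0.
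\]
Thus $\Ec(K_1)$ commutes with $\Ec(K_2)$, and both are equal to $\Ec$. $\square$

\medskip
Write $\Ec=L^\infty(Y,\mu)$ for a standard probability space $(Y,\mu)$. By the slice map theorem, $\gamma(a)\in\Rf(K)\vt\Ec$ for $a\in\Rf(K)$. We may therefore view $\gamma(a)$ as a bounded measurable function $Y\to\Rf(K)$.

\begin{Prop}\label{prop:disintegration}
There are $\sigma_y\in G$, for almost all $y\in Y$, such that each $a\in\Ag_X$ satisfies $\gamma(a)(y)=\sigma_y(a)$ almost everywhere.
\end{Prop}
\Proof Choose balls $K_j$ whose interiors exhaust $X$, and type I factors with $\Rf(K_j)\subset F_j\subset\Rf(K_{j+1})$. Apply $\gamma$ to a system of matrix units of $F_j$. Off a null set, the values at $y$ are matrix units in $\Rf(K_{j+1})$ whose diagonal entries sum to $1$. They define a normal unital $*$-homomorphism $\alpha_y^j:F_j\to\Rf(K_{j+1})$. For each fixed $a\in F_j$, approximation by finite matrices shows that $\gamma(a)(y)=\alpha_y^j(a)$ almost everywhere.

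Use this for countably many elements $a$: the matrix units of all the $F_j$, and countable generating sets of $\Rf(K_1)$ and of all the $\Cf(\inte K_j)$. Normality then gives the following outside a single null set. The maps $\alpha_y^j$ are compatible and define an endomorphism $\alpha_y$ of $\Ag_X$. This endomorphism maps $\Rf(K_1)$ into itself, and it fixes every $\Cf(\inte K_j)$ pointwise. Proposition~\ref{prop:endo} extends it to an element $\sigma_y\in G$. $\square$

\begin{Thm}\label{thm:reconstruction}
Let $n\ge3$. Suppose that~\eqref{eq:complete} holds and that the stress-energy net has a vacuum sector. Then:
\begin{itemize}
\item[(a)] For every ball $K$ and every open ball $V\supset K$,
\[
\Rf(K)^G\subset\Cf(V)\subset\Rf(V)^G.
\]
In particular, $\Rf(K)^G=\bigcap_{V\supset K}\Cf(V)$.
\item[(b)] The group $G$ is locally compact.
\end{itemize}
\end{Thm}
\Proof (a) The second inclusion holds by the definition of $G$. For the first, choose the ball $B$ inside $V\setminus K$. If $a\in\Rf(K)$ is $G$-invariant, then $\gamma(a)=a\otimes1$ by Proposition~\ref{prop:disintegration}. Lemma~\ref{lem:gamma}(a), with $L=\Sigma\setminus V$, gives $a\in\Cf(V)$.

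(b) Fix a ball $K\subset X$. By moves and additivity, an element of $G$ is determined by its restriction to $\Rf(K)$. So countably many of the continuous functions
\[
f_{\varphi,a}(\sigma)=\varphi(\sigma(a))\qquad(a\in\Rf(K),\ \varphi\in\Rf(K)_*)
\]
separate the points of the Polish space $G$, and hence generate its Borel sets. It follows that $y\mapsto\sigma_y$ is measurable. Let $\nu$ be the image of $\mu$ under this map. For Borel $S\subset G$, let $P(S)\in\Ec$ be the indicator function of $\{y:\sigma_y\in S\}$. Then $P$ is a projection-valued measure with the same null sets as $\nu$, and
\[
\int f_{\varphi,a}\,dP=(\varphi\otimes\id)\gamma(a).
\]

Let $\sigma\in G$, and denote also by $\sigma$ the automorphism $\sigma\otimes\id$ of $\Mc$. By Lemma~\ref{lem:gamma}(a), $\gamma(a)$ is invariant under the action of $\sigma$ on $B(\HH)$. On $\Rf(K)\vt\Mc$ that action is $\sigma\otimes\sigma$. Therefore
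\[
\int f_{\varphi,a}\,dP=\sigma\big(((\varphi\circ\sigma)\otimes\id)\gamma(a)\big)=\sigma\left(\int f_{\varphi,a}(\sigma\sigma')\,dP(\sigma')\right).
\]
Since these functions generate the Borel sets, the two projection-valued measures occurring here coincide:
\begin{equation}\label{eq:frame}
\sigma(P(S))=P(\sigma S).
\end{equation}
The null sets of $\nu$ are thus invariant under left translations. By the Mackey--Weil theorem~\cite{Mackey}, a Polish group carrying a quasi-invariant Borel probability measure is locally compact. $\square$

\medskip
Equation~\eqref{eq:frame} says that any ball $B$, together with an auxiliary Hilbert space, carries a sharp reference frame for $G$. The map $\gamma$ expresses an observable relative to that frame.

\section{Dynamical locality}\label{sect:dynloc}

We first reduce dynamical locality, in any dimension $n\ge2$, to duality and a statement about $\Sb$. Say that the stress-energy net {\em generates the theory} if $\Cf(U)=\Rf_\Sb(U)$ for all open balls $U$ in the equatorial sphere.

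\begin{Lem}\label{lem:compare}
Let $K\in\KK_b(\Mb;O)$. Then $\Af^d(\Mb;K)\subset\Af^\bullet(\Mb;K)$, with equality if the stress-energy net generates the theory.
\end{Lem}
\Proof Let $\Sigma$ be a Cauchy surface containing $K$. Each $\hb\in H(\Mb;K^\perp)$ is supported in $D(U)$ for some open $U$ with compact closure in $\Sigma\setminus K$. The inclusion therefore follows from ($\Af3$).

Conversely, let $A\in\Af^\bullet(\Mb;K)$ and $p\in\Sigma\setminus K$. Choose open balls $p\in U\subset U_1\subset V_0\subset V\subset\Sigma\setminus K$, each containing the closure of the previous one. Embed $V$ in the equatorial sphere of $\Sb$ by an orientation-preserving map $\chi$. For small $\epsilon$, Lemma~\ref{lem:transport}(a) gives
\[
\Rf_\Mb(U)\subset\theta(\Rf_\Sb(\chi U_1))=\theta(\Cf(\chi U_1)).
\]
The right-hand side commutes with $A$, by part (b) of that lemma and normality of $\theta$. As $p$ was arbitrary, additivity shows that $A$ commutes with $\Rf_\Mb(\Sigma\setminus K)=\Rf_\Mb(K^\perp)$. $\square$

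\begin{Prop}\label{prop:reduction}
A Haag dual theory satisfies~\eqref{eq:complete}. A theory is dynamically local if and only if it is Haag dual and is generated by its stress-energy net.
\end{Prop}
\Proof Large balls in $\Sb$ do not have relatively compact developments, so we use an auxiliary spacetime $\Sb_0$. It has metric $dt^2-r(t)^2d\Omega^2$, where $r$ is bounded and agrees with the de Sitter scale factor in a slab around $t=0$. In $\Sb_0$ every ball in $\Sigma=\{t=0\}$ has a relatively compact development. The common slab identifies $\Af(\Sb_0)$ with $B(\HH)$, and $\Rf_{\Sb_0}(U)$ with $\Rf(U)$.

If $K\subset\Sigma$ is a ball or a union of two disjoint balls, then $\Af^d(\Sb_0;K)=\Rf(\Sigma\setminus K)'$. Haag duality places this algebra in $\Rf(V)$ for every open $V\supset K$, and hence in $\Rf(K)$. The opposite inclusion follows from causality and additivity. This proves~\eqref{eq:complete}.

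Suppose the theory is dynamically local. It is Haag dual by Lemma~\ref{lem:compare}. Let $U$ be an open ball so small that $D(U)$ lies in the slab, and put $K=\Sigma\setminus U$. Then
\[
\Cf(U)'=\Af^\bullet(\Sb_0;K)\subset\Rf(K)\subset\Rf(U)',
\]
so $\Cf(U)=\Rf(U)$. Now let $L$ be any ball in any open ball $V$. Take a ball $L'\subset V$ containing $L$ in its interior, and an isotopy carrying $\overline U$ onto $L'$. Lemma~\ref{lem:moves} gives a move $u$ with $u^*\Rf(L)u\subset\Rf(U)$ and $u\Cf(U)u^*\subset\Cf(V)$. Hence $\Rf(L)\subset\Cf(V)$, and $\Cf(V)=\Rf(V)$ by additivity.

The converse is immediate from Lemma~\ref{lem:compare}. $\square$

\medskip
Combining this with the reconstruction theorem gives our main result.

\begin{Thm}\label{thm:main}
Let $\Af$ be a locally covariant theory in dimension $n\ge3$ obeying ($\Af1$)--($\Af4$). Then $\Af$ is dynamically local if and only if
\begin{itemize}
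\item[(i)] $\Af$ is Haag dual,
\item[(ii)] its stress-energy net has a vacuum sector, and
\item[(iii)] its group $G$ of internal symmetries is trivial.
\end{itemize}
In particular, if the stress-energy net has a de Sitter vacuum, dynamical locality is equivalent to (i) and (iii).
\end{Thm}
\Proof If $\Af$ is dynamically local, Proposition~\ref{prop:reduction} gives (i), and also $\Cf(U)=\Rf(U)$ for all open balls. Then $G$ is trivial, and the identity representation is a vacuum sector by~\eqref{eq:complete}.

Conversely, (i) implies~\eqref{eq:complete}, so Theorem~\ref{thm:reconstruction} applies. With (iii) it gives $\Rf(K)\subset\Cf(V)$ whenever $K\subset V$. By additivity the stress-energy net generates the theory, and Proposition~\ref{prop:reduction} shows that $\Af$ is dynamically local. The last statement follows from Proposition~\ref{prop:dS}. $\square$

\medskip
When there are symmetries, they account for the whole discrepancy between the two notions of localisation on the sphere. Let $\hat G$ be the von Neumann algebra generated by the unitaries that implement elements of $G$.

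\begin{Cor}\label{cor:excess}
Under the hypotheses of Theorem~\ref{thm:reconstruction}, every ball $K$ in the equatorial sphere and every open $V\supset K$ satisfy
\[
\Rf(K)\vee\hat G\ \subset\ \Af^\bullet(\Sb;K)\ \subset\ \Rf(V)\vee\hat G.
\]
\end{Cor}
\Proof We have $\Af^\bullet(\Sb;K)=\Cf(\Sigma\setminus K)'$, which gives the first inclusion. Choose a ball $L$ disjoint from $K$ with $\Sigma\setminus L\subset V$. Theorem~\ref{thm:reconstruction}(a) gives $\Rf(L)\cap\hat G'\subset\Cf(\Sigma\setminus K)$. Take commutants and use $\Rf(L)'=\Rf(\Sigma\setminus L)$. $\square$

\section{Scalar fields}\label{sect:scalar}

We illustrate the criterion in four dimensions with the equation
\begin{equation}\label{eq:KG}
(\Box+m^2)\phi=\lambda\,{\rm Scal},
\end{equation}
where ${\rm Scal}$ is the scalar curvature, $m\ge0$ and $\lambda\in\RR$. Its Weyl algebra (cf.~\cite{FV2,FS}) is completed in pure quasifree Hadamard representations. Nothing in the preceding sections depends on this one, and we draw freely on the standard theory of these representations.

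Assumptions ($\Af1$), ($\Af2$) and ($\Af4$) are consequences of the results of~\cite{Verch94,Verch97}. Araki's duality theorem~\cite{Araki} describes commutants by symplectic complements in a space of Cauchy data that is locally $H^{1/2}\oplus H^{-1/2}$. Mollifying the data gives $\Rf_\Mb(\Sigma\setminus K)'\subset\Rf_\Mb(V)$ for every compact $K$ and open $V\supset K$, so the theory is Haag dual. The same inclusion localises the implementers of the relative Cauchy evolution when $\Sigma$ is compact. The general case of ($\Af3$) follows by embedding the relevant region in a spacetime with compact Cauchy surfaces.

\paragraph{The massive field}
For $m>0$ and $\lambda=0$, the reflection $\Gamma:\phi\mapsto-\phi$ belongs to $G$. The completed theory is therefore not dynamically local, although its Weyl algebra is~\cite{FV2}. The reason is that, on a compact Cauchy surface, the completion contains the unitary implementing $\Gamma$.

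\paragraph{The massless field}
For $m=\lambda=0$, the shifts $\phi\mapsto\phi+c$ are implemented by $e^{icQ}$, where $Q$ is the Noether charge. These unitaries are fixed by the relative Cauchy evolution~\cite{FV2}, so $G$ contains $\RR\rtimes\ZZ_2$.

The field has no de Sitter invariant Fock vacuum~\cite{Allen}, but its stress-energy net has a vacuum. To see this, decompose $\HH$ over the spectrum of $Q$. The fibres are related by Weyl operators that can be localised outside any given ball. A local operator commuting with $Q$ is therefore a strongly continuous function of the charge, and evaluation at charge zero is a locally normal representation. It contains the invariant state of~\cite{KG}, which is the zero-mass limit of the Bunch--Davies states on shift-invariant observables and satisfies the hypotheses of Proposition~\ref{prop:dS}.

Theorem~\ref{thm:reconstruction} thus applies with a noncompact group. The operators $e^{icQ}$ in Corollary~\ref{cor:excess} correspond to the locally constant solutions found in~\cite{FV2}.

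\paragraph{A dynamically local theory}
For $m>0$ and $\lambda\ne0$ the group $G$ is trivial, so the completed theory is dynamically local. To check this, choose the radius of $\Sb$ to be $\sqrt2/m$. On $\Sb$ the shifted field $\tilde\phi=\phi-\lambda\,{\rm Scal}/m^2$ is then the conformally invariant free field.

By Lemma~\ref{lem:isometries}, any $\sigma\in G$ preserves the vacuum. Its implementer commutes with the modular groups of diamonds, and these generate the conformal group~\cite{BGL}. The one-particle space is the irreducible subspace generated by the first excited state of the conformal Hamiltonian, which is nondegenerate. The implementer therefore acts on it by a phase, and this phase is real because the Tomita operators are preserved. By the Reeh--Schlieder property, $\sigma$ is the identity or the reflection of $\tilde\phi$.

The reflection does not commute with the relative Cauchy evolution. A trace-free perturbation $\hb$ produces, at first order, a source proportional to $\lambda\nabla^a\nabla^bh_{ab}$. This displaces $\tilde\phi$ by a nonzero solution whenever $\hb$ pairs nontrivially with the Hessian of some solution, and such $\hb$ exist with arbitrarily small support.

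\paragraph{The massless current}
Restricting to charge zero removes the shift symmetry but destroys duality for two balls, already in the classical theory. Let $O_1,O_2$ be causally disjoint diamonds in a connected spacetime. Consider Cauchy data $(0,f_1-f_2)$, with $f_j$ of unit integral and supported in the base of $O_j$. The solution has total charge zero and is insensitive to metric perturbations spacelike to the supports. It does not come from the current theory on $O_1\cup O_2$, where the charge of each component vanishes separately.

Hence the current is not dynamically local on disconnected regions in any dimension. This corrects the statement for $n\ge3$ in~\cite[\S4]{FV2}. The formula for the kinematic subspaces used there is valid only for connected regions.

\section{Conclusion}\label{sect:conclusion}

For the theories considered here, and given a vacuum sector, dynamical locality in dimension $n\ge3$ is the conjunction of Haag duality and the absence of internal symmetry. Duality for two balls, together with the split property, is the usual criterion for the absence of superselection charges~\cite{CDR,KLM}. The connection with charges suggested in~\cite{FV2} is therefore general, and is not confined to two dimensions.

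Some of our constructions have close relatives. The map $\gamma$ is a form of the canonical endomorphism of Longo and Rehren~\cite{LR}, defined here without a conditional expectation. Once disintegrated, it has the form of the relativisation map of the theory of quantum reference frames~\cite{FJLRW}, where the group is given in advance. Lemma~\ref{lem:abelian} works by the mechanism of the no-broadcasting theorem~\cite{Barnum}. For vacuum-preserving symmetries, the split property is known to imply compactness~\cite{DL}, and Theorem~\ref{thm:reconstruction}(b) is the counterpart for symmetries that may be broken.

Corollary~\ref{cor:excess} also bears on non-invertible symmetries, since it determines the operators that commute with the stress-energy tensor outside a ball. Putrov and Radhakrishnan~\cite{PR} have shown, by categorical arguments, that finite non-invertible symmetries in four dimensions act invertibly on local operators if there are no topological lines. Our result is similar in spirit and involves no finiteness assumption.

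Proposition~\ref{prop:reduction} holds in two dimensions, but the proof of Theorem~\ref{thm:reconstruction} does not: $\gamma_L(a)$ may depend on which component of $X\setminus K$ contains $L$. This is consistent with the theory of chiral conformal nets, where the Virasoro subnet is the fixed-point net of quantum operations that need not be automorphisms~\cite{BDG}. We have not treated Fermi fields, and we do not know whether condition (ii) of Theorem~\ref{thm:main} follows from the other assumptions.

\appendix

\section{Proof of the transport lemma}\label{appx:transport}

\paragraph{Construction}
Put $\Mb$ and $\Nb$ in normal form, with metrics $\gb$ and $\gb_\Nb$. Vertical lines are timelike. So $D(U)$ lies over $U$, and its intersection with a slab around $t=0$ depends only on the metric over $U$ in that slab.

For $\delta>0$ choose $\eta\in C_0^\infty((-2\delta,2\delta))$ with $0\le\eta\le1$ and $\eta=1$ on $[-\delta,\delta]$. Let $\kappa\in C_0^\infty(V)$ with $0\le\kappa\le1$, and let $s$ be an increasing diffeomorphism of $\RR$ with $s(t)=t$ for $|t|\le\delta/2$. Define
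\[
\gb_{\kappa,s}=(1-\kappa\eta)\,\gb+\kappa\eta\,(s\times\chi)^*\gb_\Nb .
\]
This metric is again in normal form and equals $\gb$ outside a compact set. It therefore defines a globally hyperbolic spacetime $\Mb_{\kappa,s}$ in which the level sets of $t$ are Cauchy surfaces.

Fix $\kappa_0$ equal to $1$ near $\overline{V_0}$. For $s=\id$ and $\kappa\le\kappa_0$, the speed of light is locally bounded, uniformly in $\kappa$ and $\delta$. Choose $\delta$ so small that, in $\Mb$ and in all these spacetimes, causal curves passing over $V_0$ move by less than $\epsilon/10$ while $|t|\le4\delta$. Write $\Rf(t,U)$ for the algebra of the development of $\{t\}\times U$. The timeslice property gives, in each of these spacetimes,
\begin{equation}\label{eq:speed}
\Rf(t,U)\subset\Rf(t',U^{\epsilon/10})\qquad(U\subset V_0,\ |t|,|t'|\le3\delta).
\end{equation}

Let $\Mb'=\Mb_{\kappa_0,\id}$. For $|t|<\delta$ and over a neighbourhood of $\overline{V_0}$, the map $\id\times\chi$ is an isometry from $\Mb'$ to $\Nb$. By ($\Af1$) its inverse induces a normal isomorphism $j:\Rf_\Nb(\chi V_0)\to\Rf_{\Mb'}(V_0)$ with $j(\Rf_\Nb(\chi U))=\Rf_{\Mb'}(U)$. Let $\tau^-:\Af(\Mb)\to\Af(\Mb')$ be the identification in the past, and put
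\[
\theta=(\tau^-)^{-1}\circ j.
\]
The map $\tau^-$ carries $\Rf_\Mb(-3\delta,U)$ onto $\Rf_{\Mb'}(-3\delta,U)$. Two applications of~\eqref{eq:speed} therefore give each inclusion in (a).

\paragraph{Proof of (b)}
Put $U_1=U^{\epsilon/5}$. The restriction of $\theta$ to $\Rf_\Nb(\chi U)$ is computed within the development of $\{-3\delta\}\times U_1$, which lies over $U_1$. It is unchanged if we replace $\kappa_0$ by a function $\kappa$ that equals $1$ on $U_1$ and is supported in $U^{\epsilon/2}$. Do so. Then $\gb_{\kappa,s}-\gb\in H(\Mb;D(U^\epsilon))$ for every $s$.

Let $A$ be as in (b). Its two images in $\Af(\Mb_{\kappa,s})$ coincide, and we put $A_s=\tau^-A=\tau^+A$. The slab $|t|<\delta/2$ has a metric independent of $s$, and we regard $A_s$ as an element of its algebra. As $\tau^-A$, this element depends only on $s|_{t\le0}$. As $\tau^+A$, it depends only on $s|_{t\ge0}$. The two halves of $s$ can be varied separately, so $A_s$ is independent of $s$.

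Choose $s$ so that $\supp\hb'$ lies in $s(-\delta)<t<s(\delta)$. The part of $D(\chi U_1)$ in this slab is embedded in $\Mb_{\kappa,s}$ by $(s\times\chi)^{-1}$, with causally convex image $D(U_1)\cap\{|t|<\delta\}$. Thus $\hb'$ pushes forward to a globally hyperbolic perturbation $\hb''$ of $\Mb_{\kappa,s}$, and
\[
\gb_{\kappa,s}+\hb''-\gb\in H(\Mb;D(U^\epsilon)).
\]
The maps $\tau^\pm$ for this perturbation of $\Mb$ are the composites of those for $\gb_{\kappa,s}-\gb$ and for $\hb''$. Since $A$ is invariant, $A_s$ is fixed by $\rce[\hb'']$.

Let $\tilde u$ be the image of $u$ in $\Af(\Mb_{\kappa,s})$. By covariance, $\Ad\tilde u$ and $\rce[\hb'']$ agree on the algebra of the embedded region. Both are trivial on the local algebras of $\Sigma\setminus\overline U$. Both are locally normal, so by additivity they are equal. Hence $\tilde u$ commutes with $A_s$. Like $A_s$, the element $\tilde u$ of the algebra of the central slab is independent of $s$. Taking $s=\id$ and applying $(\tau^-)^{-1}$, we conclude that $\theta(u)$ commutes with $A$.

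\paragraph{The case of an isotopy}
Now $\kappa_0=1$. Let $\gb''$ equal $\gb_{1,\id}$ for $t\le0$ and $(\id\times\chi)^*\gb$ for $t\ge0$. These two metrics agree for $|t|\le\delta$, so $\gb''$ is smooth. Parametrise the isotopy so that $\chi_t=\id$ for $t\le-2\delta$ and $\chi_t=\chi$ for $t\ge-\delta$, and put $\Phi(t,x)=(t,\chi_t(x))$. Then $\Phi_*\gb''=\gb+\hb$, where $\hb$ is supported in $[-2\delta,0]$ times the support of the isotopy. For small $\delta$ we have $\hb\in H(\Mb;D(U_0))$.

The isometry $\Phi$ is the identity in the past and $\id\times\chi$ in the future. It therefore identifies $\tau^-[\hb]$ with $\tau^-$, and $\tau^+[\hb]$ with $j$. Hence $\theta=\rce_\Mb[\hb]$. $\square$

\end{document}
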